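\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\diag}[1]{\left[#1\right]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sup}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-$(p_i)$-Laplacian equations with arbitrary exponents]{H\"older estimate and Harnack inequality for fully nonlinear pseudo-$(p_i)$-Laplacian equations with arbitrary exponents}
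\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak Harnack inequality and interior H\"older estimates for fully nonlinear pseudo-$(p_i)$-Laplacian inequalities in nondivergence form with $L^n$ data, for all exponents $1<p_1\le\dots\le p_n$ and all ellipticity constants. We also show that the intrinsic Harnack inequality is equivalent to the Liouville property for nonnegative solutions, and we enlarge its known range. When the exponents take two values, the new range is optimal for every ellipticity ratio.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this paper, we develop the Krylov--Safonov theory for the following inequalities, in which each coordinate direction carries its own exponent:
\begin{align}\label{PDE}
\begin{cases}
\M^-_{\lambda,\Lambda}(\A[u])-b\sum_i|D_iu|^{p_i-1}\le f(x),\\[2pt]
\M^+_{\lambda,\Lambda}(\A[u])+b\sum_i|D_iu|^{p_i-1}\ge -f(x),
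\end{cases}
\quad\text{in }\Omega\subset\R^n,
\end{align}
where
\[
\A[u]=\diag{|D_iu|^{\frac{p_i-2}{2}}}D^2u\diag{|D_iu|^{\frac{p_i-2}{2}}}
\]
and $\diag{a_i}$ stands for $\operatorname{diag}(a_i)$. We assume that $n\ge2$, $1<p_1\le\dots\le p_n$, $0<\lambda\le\Lambda$, $b\ge0$ and $0\le f\in C(\Omega)\cap L^n(\Omega)$. The notion of viscosity solution needs some care when $p_1<2$ and is given in Definition \ref{visc}.

The two model equations, with $|g|\le f$, are the following.
\begin{enumerate}
\item The anisotropic $(p_i)$-Laplace equation
\[
\Delta_{(p_i)}u=\sum_i\frac1{p_i-1}\partial_i\left(|\partial_iu|^{p_i-2}\partial_iu\right)=g(x).
\]
\item For $\lambda I_n\le(a_{ij}(x))\le\Lambda I_n$ and $|b_i(x)|\le b$, with no modulus of continuity,
\[
\sum_{i,j}a_{ij}(x)|\partial_iu|^{\frac{p_i-2}{2}}|\partial_ju|^{\frac{p_j-2}{2}}\partial_{ij}u+\sum_ib_i(x)|\partial_iu|^{p_i-2}\partial_iu=g(x).
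\]
\end{enumerate}

For $p_1\ge2$, bounded weak solutions of $\Delta_{(p_i)}u=0$ are Lipschitz continuous by Bousquet and Brasco \cite{BB20}, and $C^{1,\alpha}$ by Guan, Liang, Wang and Zhou \cite{GLWZ26}, however far apart the exponents are. These proofs differentiate the equation. For rough coefficients in divergence form, H\"older continuity has been obtained for special configurations of the exponents or for a small gap $p_n-p_1$; see \cite{LS09,DGV16}. A Harnack inequality for constant coefficients, in a restricted range, was proved in \cite{CMV23}.

In nondivergence form, Byun and Kim \cite{BK25} proved the Harnack inequality and the H\"older estimate for \eqref{PDE} when $p_1=\dots=p_n\ge2$. The closest work to the present one is their later paper \cite{BK26}. To describe it, let $k\ge0$ be the number of exponents smaller than $p_n$, and put
\[
\gamma_i=\frac{p_n-p_i}{p_i(p_n-1)}\in(0,1)\quad(i\le k),\qquad \bar\gamma=\frac1k\sum_{i\le k}\gamma_i\quad(\bar\gamma=0\text{ if }k=0).
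\]
In \cite{BK26}, an intrinsic Harnack inequality is proved for bounded $f$ under assumptions equivalent to
\begin{align}\label{BKcond}
p_1\ge2\quad\text{and}\quad\frac\Lambda\lambda\,k\bar\gamma<1,
\end{align}
and H\"older continuity is deduced in the same range. It is also shown there that the second condition is sharp for the Harnack inequality when $\lambda=\Lambda$, and that the range has to depend on $\Lambda/\lambda$. The optimal dependence and the singular range $p_1<2$ are left open.

We show that the H\"older estimate needs neither condition in \eqref{BKcond}. In particular, it survives where the Harnack inequality is false. Let $\bar p$ be the harmonic mean of $p_1,\dots,p_n$. For $m,\rho>0$, we define the intrinsic box of level $m$ and the size of the data on it by
\[
K(m,\rho)=\{x:|x_i|<m\rho^{1/p_i}\text{ for all }i\},\qquad
\E(m,\rho)=\rho^{1-1/\bar p}\norm{f}_{L^n(\Omega)}+bm\max_i\rho^{1/p_i}.
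\]
A constant is \emph{universal} if it depends only on $n,(p_i),\lambda,\Lambda$. Our first result is a weak Harnack inequality.

\begin{thm}\label{Main1}
Let $1<p_1\le\dots\le p_n$ be arbitrary. There exist universal $C,\epsilon,\mu>0$ with the following property. Let $u\in C(\Omega)$ be nonnegative and satisfy the first inequality of \eqref{PDE}. Let $K=K(m,\rho)$ and $T\ge1$ satisfy $TK\subset\Omega$ and $\E(Tm,\rho)\le\mu$. If $\inf_Ku\le m$, then
\[
|\{u>Tm\}\cap K|\le CT^{-\epsilon}|K|.
\]
\end{thm}

It yields the H\"older estimate in the whole range of exponents.

\begin{thm}\label{Main2}
Let $1<p_1\le\dots\le p_n$ be arbitrary. There exist universal $C,\alpha,\mu>0$ with the following property. Let $u\in C(\Omega)$ satisfy \eqref{PDE}. If $K=K(m,\rho)\subset\Omega$, $\E(m,\rho)\le\mu$ and $\osc_Ku\le m$, then
\[
\osc_{rK}u\le Cr^\alpha m\qquad\text{for all }0<r\le1.
\]
In particular, if $\Omega=B_1$, then $\norm{u}_{C^\alpha(B_{1/2})}$ is bounded in terms of $\norm{u}_{L^\infty(B_1)}$, $\norm{f}_{L^n(B_1)}$, $b$ and universal constants.
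\end{thm}

We say that \emph{the Harnack inequality holds} for $(p_i),\lambda,\Lambda$ if there exist universal $C,R\ge1$ and $\mu>0$ such that every nonnegative solution $u\in C(\Omega)$ of \eqref{PDE} satisfies
\begin{align}\label{Harnack}
\inf_Ku\le m\quad\Longrightarrow\quad\sup_Ku\le Cm
\end{align}
whenever $K=K(m,\rho)$, $RK\subset\Omega$ and $\E(m,\rho)\le\mu$. The next result characterizes this property.

\begin{thm}\label{Main3}
The Harnack inequality holds if and only if every nonnegative solution $u\in C(\R^n)$ of \eqref{PDE} with $b=0$ and $f=0$ is constant. Moreover, there exists $\kappa_*=\kappa_*(p_1,\dots,p_n)\in[1,\infty]$ such that this happens exactly when $\Lambda/\lambda<\kappa_*$.
\end{thm}

The threshold lies between two explicit conditions, which differ only by Jensen's inequality.

\begin{thm}\label{Main4}
Let $G(\gamma)=\dfrac{\Lambda\gamma}{\lambda+(\Lambda-\lambda)\gamma}$.
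\begin{enumerate}
\item If $kG(\bar\gamma)<1$, that is, if
\begin{align}\label{cond}
\Big(1+(k-1)\frac\Lambda\lambda\Big)\bar\gamma<1,
\end{align}
then the Harnack inequality holds.
\item If $\sum_{i\le k}G(\gamma_i)\ge1$, then \eqref{PDE} with $b=0$ and $f=0$ has an unbounded nonnegative solution in $C^1(\R^n)$, and the Harnack inequality fails.
\end{enumerate}
\end{thm}

Condition \eqref{cond} is strictly weaker than the second condition in \eqref{BKcond} when $\lambda<\Lambda$ and $k\ge1$. It is optimal in the following cases.

\begin{cor}\label{maincor}
\begin{enumerate}
\item Let $p_1=\dots=p_k=p<p_{k+1}=\dots=p_n$ and $N=1+(k-1)\Lambda/\lambda$. Then the Harnack inequality holds if and only if $p\ge N$ or $p_n<\frac{(N-1)p}{N-p}$.
\item If $\lambda=\Lambda$, it holds if and only if $\bar p\ge n$ or $p_n<\frac{(n-1)\bar p}{n-\bar p}$.
\item It holds for all $0<\lambda\le\Lambda$ if and only if $p_2=p_n$. In particular, it always holds in the plane.
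\end{enumerate}
\end{cor}

For $p_1\ge2$, part (2) is due to \cite{BK26}. If all exponents equal $p$, then $K(m,(r/m)^p)$ is the cube $Q_r=(-r,r)^n$, and for small $r$ the estimate \eqref{Harnack} gives
\[
\sup_{Q_r}u\le C\Big(\inf_{Q_r}u+r\norm{f}_{L^n(\Omega)}^{\frac1{p-1}}\Big).
\]
By a chain of cubes, this recovers \cite[Theorem 1.2]{BK25}, where the exponent is written as $p+2$, and extends it to $1<p<2$. We do not obtain a closed formula for $\kappa_*$ when the exponents take three or more values. Some of our constants come from compactness and are not explicit.

Let us describe the proofs. The measure estimate rests on the sliding paraboloid method of Cabr\'e \cite{Ca97} and Savin \cite{Sa07}, with the anisotropic paraboloids and the restriction to slices introduced in \cite{BK25}. We differentiate the touching point with respect to the vertex, so that $u$ need not be regularized. Singular and degenerate directions are then treated alike.

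The main difficulty is that the intrinsic boxes change shape with the level: at high levels they are thin tubes along the directions of the largest exponent. We separate two doubling properties. The first, Lemma \ref{doublem}, compares boxes of the same level. It holds for all exponents, because the value $+\infty$ spreads through an entire supersolution one direction at a time, starting from $x_n$. The second, property \eqref{D}, compares boxes of different levels and turns out to be equivalent to the Harnack inequality. With only the first one available, the Calder\'on--Zygmund iteration stops once it has filled whole tubes. We show that the cross sections of these tubes have a definite total measure, and then restart the iteration in the remaining variables. This proves Theorem \ref{Main1} by induction on the number of distinct exponents.

The barrier and the examples for Theorem \ref{Main4} are envelopes over one auxiliary parameter, a construction due to \cite{BK26}. The larger range comes from a different choice of weights, and from a profile in the last $n-k$ variables which is convex along the radial direction and has compact support.

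Section \ref{sec2} fixes the notation and the class of test functions. Section \ref{sec3} contains the measure estimate and Section \ref{sec4} the first doubling property. Theorems \ref{Main1} and \ref{Main2} are proved in Section \ref{sec5}, Theorem \ref{Main3} in Section \ref{sec6}, and Theorem \ref{Main4} in Section \ref{sec7}.

\section{Notations and Preliminaries}\label{sec2}

We write $Q_r=(-r,r)^n$, $q=p_n$ and $\kappa=\Lambda/\lambda$. For $I\subset\{1,\dots,n\}$, we put $z_I=(z_i)_{i\in I}$, and $D_I$, $D_I^2$ denote derivatives in these variables. The identity matrix of any size is $\mathrm{Id}$, and $X\oplus Y$ is a block diagonal matrix. If $X=X^+-X^-$ is the decomposition of a symmetric matrix into its positive and negative parts, the Pucci operators are
\[
\M^-(X)=\lambda\tr X^+-\Lambda\tr X^-,\qquad \M^+(X)=-\M^-(-X).
\]
They are nondecreasing and additive on direct sums, and $\M^-$ is superadditive (see \cite{CC95}).

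For $c\ge0$, we use the one-dimensional paraboloids
\[
\ell_i^c(s)=\frac{c^{1/(p_i-1)}}{p_i}\big((p_i-1)|s|\big)^{\frac{p_i}{p_i-1}},\qquad \ell_i=\ell_i^1.
\]
For $c>0$, the function $\ell=\ell_i^c$ is $C^1$ and satisfies
\begin{align}\label{ell}
|\ell'|^{p_i-2}\ell''=c\quad(s\ne0),\qquad|\ell'|^{p_i}=p_ic\,\ell.
\end{align}

\begin{defn}\label{visc}
A function $\phi$ is \emph{admissible} at $x$, with index set $I$, if it is $C^2$ near $x$, depends only on $z_I$, and $D_i\phi(x)\ne0$ for all $i\in I$. In this case $\A[\phi](x)$ is understood as an $I\times I$ matrix. A lower semicontinuous $u:\Omega\to(-\infty,\infty]$ is a \emph{supersolution} if
\begin{align}\label{test}
\M^-(\A[\phi](x))-b\sum_i|D_i\phi(x)|^{p_i-1}\le f(x)
\end{align}
whenever $\phi$ is admissible at $x$ and $u-\phi$ has a finite local minimum at $x$. For $I=\emptyset$ the left-hand side is $0$. A function $u\in C(\Omega)$ is a \emph{solution} of \eqref{PDE} if $u$ and $-u$ are supersolutions.
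\end{defn}

We denote by $\Sup$ the class of supersolutions $u:\R^n\to[0,\infty]$ with $b=0$ and $f=0$.

\begin{rmk}
If $p_1\ge2$, every viscosity solution in the usual sense \cite{CIL92} is a solution in this sense, since we use fewer test functions. For all exponents, continuous weak solutions of $\Delta_{(p_i)}u=0$ are solutions with $\lambda=\Lambda$. Indeed, suppose that $\phi$ touches $u$ from below at $x$ and $\tr\A[\phi](x)>0$. For small $c>0$, the function $\phi-|z_I-x_I|^4-\sum_{j\notin I}\ell_j^c(z_j-x_j)$ is a weak subsolution near $x$ which touches $u$ strictly. This contradicts the comparison principle.
\end{rmk}

\begin{rmk}[Scaling]\label{scaling}
Let $v(z)=u\big(x_0+(m\rho^{1/p_i}z_i)_i\big)/m$. Then $\A[v]=m\rho\,\A[u]$ at corresponding points. Hence, if $u$ is a supersolution, so is $v$, with data $\tilde b=bm\max_i\rho^{1/p_i}$ and $\tilde f=m\rho f$. These satisfy $\tilde b+\|\tilde f\|_{L^n}=\E(m,\rho)$, and the box $x_0+K(m,\rho)$ becomes $Q_1$. The inequalities are also invariant under reflections of the coordinates and addition of constants.
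\end{rmk}

The next lemma allows test functions built from the $\ell_j$. The dichotomy in its proof is a coordinatewise version of an argument known for isotropic singular equations; see \cite{BD04}.

\begin{lem}\label{cusp}
Let $u$ be a supersolution, $x\in\Omega$, and $\{1,\dots,n\}=I\sqcup J$. Let
\[
\psi(z)=\Phi\big(z_I,(\ell_j(z_j-x_j))_{j\in J}\big),
\]
where $\Phi(z_I,t)$ is $C^2$ near $(x_I,0)$. Assume that $\phi=\Phi(\cdot,0)$ is admissible at $x$ with index set $I$, and that $\partial_{t_j}\Phi(x_I,0)=-c_j^{1/(p_j-1)}$ with $c_j\ge0$. Define
\[
\A[\psi](x)=\A[\phi](x)\oplus\big(-\diag{c_j}_{j\in J}\big).
\]
If $u-\psi$ has a finite local minimum at $x$, then \eqref{test} holds with $\psi$ in place of $\phi$.
\end{lem}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being the definition. For $\epsilon>0$ and $z\ne x$ near $x$,
\[
\psi(z)>\phi(z_I)-|z_I-x_I|^4-\sum_{j\in J}\ell_j^{c_j+\epsilon}(z_j-x_j).
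\]
Letting $\epsilon\to0$ at the end, we may therefore assume that $\psi=\phi(z_I)-L(z_J-x_J)$, where $L=\sum_{j\in J}\ell_j^{c_j}$ and $c_j>0$, and that the minimum is strict in a closed cube $Q$ centered at $x$. For $y\in\R^J$, put
\[
\psi_y(z)=\phi(z_I)-L(z_J-y),\qquad h(y)=\min_Q(u-\psi_y).
\]
The minimum points tend to $x$ as $y\to x_J$.

\textbf{Case 1.} There are $y\to x_J$ with minimum points $z$ such that $z_J\ne y$. At $z$, the function $\psi_y$ is of the type considered in the lemma, with a smaller set $J$. By \eqref{ell}, $\A[\psi_y](z)=\A[\phi](z)\oplus(-\diag{c_j}_{j\in J})$. We apply the induction hypothesis at $z$ and let $y\to x_J$.

\textbf{Case 2.} For all $y$ near $x_J$, every minimum point satisfies $z_J=y$. Then $h(y')\le h(y)+L(y-y')$ for all $y,y'$ near $x_J$. Since $L(y)=o(|y|)$, the function $h$ is constant near $x_J$. Thus
\[
u(z)-\phi(z_I)\ge h(z_J)=u(x)-\phi(x_I)
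\]
near $x$. Hence \eqref{test} holds for $\phi$, and a fortiori for $\psi$.
\end{proof}

\section{Basic measure estimate}\label{sec3}

We first isolate the use of the area formula. Let $Q$ be an open cube, $w\in C(\overline Q)$ and $L(z)=\sum_ia_i|z_i|^{q_i}$ with $a_i>0$ and $q_i>1$. We call $x$ a \emph{touching point with vertex $y$} if it minimizes $w+L(\cdot-y)$ over $\overline Q$.

\begin{lem}\label{area}
Let $V\subset\R^n$ be open, let $\mathcal T\subset Q$ be a Borel set containing all touching points with vertex in $V$, and let $g\ge1$ be a Borel function on $\mathcal T$. Assume the following. If $x$ is a touching point with vertex $y\in V$, $I=\{i:x_i\ne y_i\}$, and $X\ge0$ is an $I\times I$ matrix such that
\begin{align}\label{Xmin}
z\mapsto w(z)+L(z-y)-\tfrac12\langle X(z-x)_I,(z-x)_I\rangle
\end{align}
has a local minimum at $x$, then $X\le g(x)D_I^2L(x-y)$. Then
\[
|V|\le2^n\int_{\mathcal T}g^n\,dx.
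\]
\end{lem}

\begin{proof}
The function $v(y)=\min_{\overline Q}(w+L(\cdot-y))$ is locally Lipschitz. Where it is differentiable, each touching point satisfies $Dv(y)=-DL(x-y)$, so the touching point $x=x(y)$ is unique. Let $V_I$ be the Borel set of such $y\in V$ with $\{i:x_i(y)\ne y_i\}=I$. It suffices to prove $|V_I|\le\int_{\mathcal T}g^n$ for each $I$. This is clear for $I=\emptyset$, because $V_\emptyset\subset\mathcal T$.

Let $I\ne\emptyset$, let $J$ be its complement, and fix a slice $\Sigma=\{z_J=a\}$. The map $y\mapsto x(y)$ sends $V_I\cap\Sigma$ into $\mathcal T\cap\Sigma$. If $y'$ is close to $y\in V_I\cap\Sigma$, all its touching points are close to $x(y)$, and so their coordinates in $I$ stay away from those of $y'$. Hence $v|_\Sigma$ is semiconcave near $y$. By Alexandrov's theorem \cite[Theorem 14.25]{Vi09}, at almost every $y\in V_I\cap\Sigma$ the function $v|_\Sigma$ has a second order expansion with some Hessian $H$, and its gradient has derivative $H$ along the set where it exists.

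Fix such a $y$, and put $x=x(y)$, $E=(D_I^2L(x-y))^{1/2}$ and $S=\mathrm{Id}-E^{-1}HE^{-1}$. Since $v\le w(x)+L(x-\cdot)$ with equality at $y$, we have $S\ge0$. By $D_Iv=-D_IL(x-y)$, the map $x(\cdot)$ is differentiable at $y$ relative to $V_I\cap\Sigma$, with Jacobian
\[
\det(\mathrm{Id}-E^{-2}H)=\det S.
\]

Let $z$ be near $x$, write $z_I=x_I+E^{-1}\xi$, and let $y'\in\Sigma$ be given by $y'_I=y_I+E^{-1}\zeta$. The terms in $z_J$ cancel in $L(z-y)-L(z-y')$, so
\begin{align*}
w(z)+L(z-y)&\ge v(y')+L(z-y)-L(z-y')\\
&=v(y)+\langle\xi,\zeta\rangle-\tfrac12\langle S\zeta,\zeta\rangle+o(|\xi|^2+|\zeta|^2).
\end{align*}
For $\zeta=(S+\epsilon\,\mathrm{Id})^{-1}\xi$, the right-hand side is $v(y)+\frac12\langle\xi,\zeta\rangle+\frac\epsilon2|\zeta|^2+o(|\xi|^2)$. Thus \eqref{Xmin} has a local minimum at $x$ for $X=E(S+\epsilon\,\mathrm{Id})^{-1}E$. The assumption and $\epsilon\to0$ give $S\ge g(x)^{-1}\mathrm{Id}$, and therefore $g(x)^n\det S\ge1$.

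Suppose that two vertices in $V_I\cap\Sigma$ share the touching point $x$. For some $i\in I$, the restriction of $w$ to $x+\R e_i$ is then touched from below at $x$ with two different slopes. So for some rational $r$, the function $w-rz_i$ has a strict local minimum at $x$ along this line. For fixed $i$ and $r$, such points form a Borel set which meets each line parallel to $e_i$ in a countable set. Hence almost every point of $\Sigma$ has at most one preimage.

The set on which $x(\cdot)$ is differentiable is a countable union of measurable sets on which it is Lipschitz, so the area formula applies \cite[3.1.8 and 3.2.5]{Fe69}. In the Lebesgue measure of $\Sigma$, it gives
\[
|V_I\cap\Sigma|\le\int_{V_I\cap\Sigma}g(x(y))^n\det S\,dy_I\le\int_{\mathcal T\cap\Sigma}g^n\,dx_I.
\]
We conclude by integrating in $a$.
\end{proof}

\begin{lem}\label{measlem}
For every $M\ge1$ there exists $\delta>0$, depending only on $M$ and universal constants, such that if $u\in C(\overline{Q_1})$ satisfies
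\[
\begin{cases}
u\text{ is a nonnegative supersolution in }Q_1,\\
b\le1,\quad\norm{f}_{L^n(Q_1)}\le\delta,\\
|\{u\le M+1\}\cap Q_1|\le\delta,
\end{cases}
\]
then $u>M$ in $Q_{1/2}$.
\end{lem}

\begin{proof}
Suppose that $u(x_0)\le M$ for some $x_0\in Q_{1/2}$. Let $L(z)=\sum_i\ell_i^c(z_i)$, with $c$ so large that $L>M+1$ outside $Q_{1/4}$. Let $V=x_0+Q_r$, with $r<1/4$ so small that $L\le1$ in $Q_r$. We take $w=u$ and $Q=Q_1$. A touching point with vertex $y\in V$ satisfies $u(x)+L(x-y)\le M+1$, so it belongs to $\mathcal T=\{u\le M+1\}\cap Q_1$.

Let $X$ be as in \eqref{Xmin} and $E=(D_I^2L(x-y))^{1/2}$. By \eqref{ell}, the function
\[
\psi(z)=-L(z-y)+\tfrac12\langle X(z-x)_I,(z-x)_I\rangle
\]
satisfies $\A[\psi](x)=c\,(E^{-1}XE^{-1}\oplus0)-c\,\mathrm{Id}$. Lemma \ref{cusp} gives $\tr(E^{-1}XE^{-1})\le C(1+f(x))$. By Lemma \ref{area},
\[
|Q_r|\le C\int_{\mathcal T}(1+f)^n\,dx\le C(\delta+\delta^n),
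\]
which is false for small $\delta$.
\end{proof}

The same tool shows that data which are small in $L^n$ disappear under half-relaxed limits (for these limits, see \cite[Section 6]{CIL92}). We will therefore need barriers only for the class $\Sup$.

\begin{lem}\label{stab}
Let $\Omega_l$ be open sets such that every compact set lies in $\Omega_l$ for large $l$. Let $u_l\in C(\Omega_l)$ be supersolutions, locally uniformly bounded from below, with ellipticity constants $\lambda,\Lambda_l$ and data $b_l,f_l$. If $\Lambda_l\to\Lambda$ and $b_l+\norm{f_l}_{L^n(\Omega_l)}\to0$, then
\[
u_*(x)=\liminf_{l\to\infty,\ z\to x}u_l(z)
\]
is a supersolution in $\R^n$ with constants $\lambda,\Lambda$ and with $b=0$, $f=0$.
\end{lem}

\begin{proof}
Suppose that $\phi$ is admissible at $0$ with index set $I_0$, that $u_*-\phi$ has a finite local minimum at $0$, and that $\M^-(\A[\phi](0))=2\tau>0$. Put
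\[
L(z)=\frac c2|z_{I_0}|^2+\sum_{j\notin I_0}\ell_j^c(z_j),\qquad\psi_y=\phi-L(\cdot-y).
\]
Fix $c,r>0$ small. For $x,y\in\overline{Q_r}$ and $i\in I_0$, the numbers $|D_i\psi_y(x)|$ are bounded from above and away from zero. For large $l$, we also have
\[
\M^-_{\lambda,\Lambda_l}(\A[\psi_y](x))-b_l\sum_i|D_i\psi_y(x)|^{p_i-1}\ge\tau.
\]
The function $u_*-\psi_0$ has a strict minimum over $\overline{Q_r}$ at $0$. Hence there is $r'\in(0,r)$ such that, along a subsequence, all touching points for $w=u_l-\phi$ in $\overline{Q_r}$ with vertex in $V=Q_{r'}$ lie in $Q_r$.

Let $x,y,I,X$ be as in \eqref{Xmin}, and let $P=\diag{|D_i\psi_y(x)|^{(p_i-2)/2}}_{i\in I}$. Lemma \ref{cusp}, with index set $I_0\cup I$, gives
\[
\tau+\lambda\tr(PXP)\le f_l(x).
\]
Taking $X=0$, we see that $x\in\mathcal T=\{f_l\ge\tau\}\cap Q_r$. Moreover, $P^{-2}\le CD_I^2L(x-y)$ by \eqref{ell}, so $X\le Cf_l(x)D_I^2L(x-y)$, with $C\ge1/\tau$ independent of $l$. Lemma \ref{area} now gives $|Q_{r'}|\le C\norm{f_l}_{L^n}^n\to0$, a contradiction.
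\end{proof}

\section{Barrier function and doubling property}\label{sec4}

No relation between the exponents is assumed in this section.

\begin{lem}\label{infty}
If $u\in\Sup$ and $u=\infty$ in $Q_{1/2}$, then $u\equiv\infty$.
\end{lem}

\begin{proof}
Let $Z_i=\{z:|z_j|<1/2\text{ for }j\le i\}$, so that $Z_n=Q_{1/2}$ and $Z_0=\R^n$. We assume that $u=\infty$ in $Z_i$ and show that $u(y)=\infty$ for $y\in Z_{i-1}\setminus Z_i$. By reflection we may take $y_i>0$. With $d=y_i+1$ and positive parameters $a_j,\beta,h$, the barrier is
\[
\psi(z)=g(s(z)),\qquad s(z)=z_i+\sum_{j\ne i}a_j\ell_j(z_j-y_j),\qquad g(s)=h(e^{-\beta s}-e^{-\beta d}),
\]
on the compact set $\Sigma=\{z_i\ge0,\ s(z)\le d\}$. At every point, in the sense of Lemma \ref{cusp},
\[
\A[\psi]=g''\,\xi\otimes\xi-\diag{c_j},
\]
where $\xi_i^2=|g'|^{p_i-2}$, $c_i=0$ and $c_j=(a_j|g'|)^{p_j-1}$ for $j\ne i$. Since $g''=\beta|g'|$, we get
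\begin{align}\label{dirbar}
\M^-(\A[\psi])\ge\lambda\beta|g'|^{p_i-1}-\Lambda\sum_{j\ne i}(a_j|g'|)^{p_j-1}.
\end{align}

We choose the parameters in the following order.
\begin{enumerate}
\item Take $a_j$, $j<i$, so large that $\Sigma\cap\{z_i=0\}\subset Z_i$.
\item Take $\beta$ with $\lambda\beta\ge2+\Lambda\sum_{j<i}a_j^{p_j-1}$.
\item Let $h$ be any number so large that $|g'|\ge1$ on $[0,d]$.
\item Take $a_j$, $j>i$, so small that $\Lambda\sum_{j>i}(a_jh\beta)^{p_j-1}\le1$.
\end{enumerate}
As $p_j\le p_i$ for $j<i$, the right-hand side of \eqref{dirbar} is at least $1$ in $\Sigma$. On $\partial\Sigma$ we have either $u=\infty$ or $\psi=0$. By Lemma \ref{cusp}, $u-\psi$ has no negative minimum in $\Sigma$. Hence $u(y)\ge h(e^{-\beta y_i}-e^{-\beta d})$. Since $\beta$ does not depend on $h$, we may let $h\to\infty$.
\end{proof}

\begin{lem}\label{doublem}
There exist universal $M_0>1$, $R>8$ and $\mu>0$ such that if $u\in C(Q_R)$ is a nonnegative supersolution, $b+\norm{f}_{L^n(Q_R)}\le\mu$ and $u>M_0$ in $Q_{1/2}$, then $u>1$ in $\overline{Q_8}$.
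\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_l$ with $M_0=R=1/\mu=l$. By Lemma \ref{stab}, $u_*\in\Sup$. It equals $\infty$ in $Q_{1/2}$ and is at most $1$ at some point of $\overline{Q_8}$. This contradicts Lemma \ref{infty}.
\end{proof}

Lemmas \ref{measlem} and \ref{doublem} and Remark \ref{scaling} give the following, with $M=M_0+1$.

\begin{cor}\label{meascor}
There exist universal $\delta,\mu\in(0,1)$, $M\ge2$ and $R>8$ with the following property. Let $u\in C(\Omega)$ be a nonnegative supersolution, $K=K(t,\rho)$, $x+RK\subset\Omega$ and $\E(t,\rho)\le\mu$. If
\[
|\{u\le Mt\}\cap(x+K)|\le2^n\delta|K|,
\]
then $u>t$ in $x+8\overline K$.
\end{cor}

\section{Proof of the weak Harnack inequality and the H\"older estimate}\label{sec5}

\begin{proof}[Proof of Theorem \ref{Main1}]
By scaling, we take $m=\rho=1$. Let $\delta,\mu,M,R$ be as in Corollary \ref{meascor} and $T_0=T/(2R)$. The corollary applies to every box $x+K(t,\rho)$ with $x\in\overline{Q_{T_0}}$, $t\le T_0$ and $\rho\le1$.

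Call $i\in\{0,\dots,n\}$ a \emph{break} if $i=0$, $i=n$ or $p_i<p_{i+1}$. We regard $\R^0$ as a point of measure one.

\textbf{Claim.} \emph{For every break $i$ there is a universal $a_i\ge1$ with the following property. Let $0<\eta\le1/2$ and $\eta^{-a_i}\le t\le T_0$. If $E\subset[-1,1]^i$ is a Borel set with $|E|\ge\eta$ and $u>t$ in $E\times[-t,t]^{n-i}$, then $u>1$ in $\overline{Q_1}$.}

The theorem follows from the case $i=n$. Indeed, we may assume that $\eta=T_0^{-1/a_n}\le1/2$. Since $\inf_{Q_1}u\le1$, the claim with $t=T_0$ forces $|\{u>T_0\}\cap Q_1|<\eta$.

The claim is trivial for $i=0$, with $a_0=1$. Let $j<i$ be consecutive breaks, so that $p_{j+1}=\dots=p_i$, and assume the claim for $j$. Put
\[
\eta'=2^{-n-2}\eta,\qquad d=(\eta')^{-a_j},\qquad\sigma=\eta'(2d)^{-n},\qquad P=[-1,1]^j\times[-d,d]^{i-j}.
\]
Let $N$ be the least integer with $(1-\delta)^N\le2^{-n}\eta'\sigma$, and let $t_l=tM^{-l}$ for $0\le l\le N$. Both $d$ and $M^N$ are bounded by universal powers of $1/\eta$. Hence we can fix a universal $a_i$ such that $t\ge\eta^{-a_i}$ implies
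\begin{align}\label{tN}
t_N\ge d\qquad\text{and}\qquad t_N(d/t_N)^{p_i/p_h}\le1\quad\text{for all }h\le j.
\end{align}
Here we used that $p_h<p_i$ for $h\le j$. The sets
\[
E_l=\{y\in P:u>t_l\text{ in }\{y\}\times[-t_l,t_l]^{n-i}\}
\]
are relatively open in $P$, and $E\subset E_0\subset\dots\subset E_N$.

\textbf{Step 1: Tubes.}
Let $1\le l\le N$ and $0<\rho\le\rho_l:=(d/t_l)^{p_i}\le1$, and put $r_h=t_l\rho^{1/p_h}$. For each $h\le i$, bisect the $h$-th side of $P$ repeatedly until its half-length lies in $[r_h,2r_h)$. This is possible by \eqref{tN}. It divides $P$ into a family $\mathcal D_l(\rho)$ of nonoverlapping closed rectangles. As $\rho$ decreases, we obtain a sequence of partitions with diameters tending to zero, each arising from the previous one by halving some of the sides. Thus every rectangle outside the first partition has a predecessor.

The members of $\mathcal D_l(\rho_l)$ will be called \emph{tubes of generation $l$}. Their last $i-j$ sides equal $[-d,d]$. For $h\le j$, the number $t_l\rho_l^{1/p_h}$ increases with $l$. So each tube of generation $l+1$ is a union of tubes of generation $l$.

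\textbf{Step 2: Growth in one tube.}
We show that every tube $S$ of generation $l$ satisfies
\begin{align}\label{alt}
S\subset E_l\qquad\text{or}\qquad|E_{l-1}\cap S|\le(1-\delta)|E_l\cap S|.
\end{align}
Let $S'\in\mathcal D_l(\rho)$ have center $y$ and satisfy $|E_{l-1}\cap S'|>(1-\delta)|S'|$. Let $s\in[-t_l,t_l]^{n-i}$. Since $\rho\le1$ and $M\ge2$, the box $(y,s)+K(t_l,\rho)$ lies in $S'\times[-t_{l-1},t_{l-1}]^{n-i}$. Its projection to $\R^i$ has measure at least $2^{-n}|S'|$. Hence $\{u\le Mt_l\}$ occupies at most the fraction $2^n\delta$ of the box. By Corollary \ref{meascor}, $u>t_l$ in $(y,s)+8\overline{K(t_l,\rho)}$. As $s$ is arbitrary, $E_l$ contains $S'$ and its predecessor, if there is one.

Now let $S\not\subset E_l$. Then the density of $E_{l-1}$ in $S$ is at most $1-\delta$. By the martingale convergence theorem, almost every point of $E_{l-1}\cap S$ lies in a first rectangle in which this density exceeds $1-\delta$. Among the predecessors of these rectangles, the maximal ones do not overlap, lie in $E_l\cap S$, and have density at most $1-\delta$. Summing over them gives \eqref{alt}.

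\textbf{Step 3: Many tubes are filled.}
Let $F$ be the set of $y'\in[-1,1]^j$ for which the section $\{y'':(y',y'')\in E\}$ has measure at least $2^{-j-1}\eta$. Then $\eta\le2^{i-j}|F|+\eta/2$, so $|F|\ge2\eta'$.

The union of all tubes $S$, of any generation $l\le N$, with $S\subset E_l$ has the form $E'\times[-d,d]^{i-j}$. Put $W=(F\setminus E')\times[-d,d]^{i-j}$. We assert that every tube $S$ of generation $l$ satisfies
\begin{align}\label{grow}
\sigma|W\cap S|\le(1-\delta)^l|E_l\cap S|.
\end{align}
First, $\sigma|W\cap S|\le(1-\delta)^{l-1}|E_{l-1}\cap S|$. For $l=1$ this follows from the definition of $F$. For $l>1$ it follows by induction, summing \eqref{grow} over the tubes of generation $l-1$ in $S$. If $S\subset E_l$, then $W\cap S=\emptyset$, and otherwise we apply \eqref{alt}. This proves \eqref{grow}.

\textbf{Conclusion.}
Summing \eqref{grow} for $l=N$, we find $|W|\le2^{-n}\eta'|P|$. Thus $|F\setminus E'|\le\eta'$ and $|E'|\ge\eta'$. Since $E'\times[-d,d]^{i-j}\subset E_N$ and $t_N\ge d$, we have $u>d$ in $E'\times[-d,d]^{n-j}$. The claim for $j$, with $\eta'$ and $d$ in place of $\eta$ and $t$, gives $u>1$ in $\overline{Q_1}$.
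\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
We take $m=\rho=1$. Fix a universal $T>1$ with $CT^{-\epsilon}<1/2$ in Theorem \ref{Main1}, and put
\[
\theta=1-\frac1{3T},\qquad m_l=\frac{\theta^l}{3T},\qquad K_l=K(m_l,T^{-ql}).
\]
Then $TK_0\subset Q_1$, $TK_{l+1}\subset K_l$ and $\E(Tm_l,T^{-ql})\le\mu$.

Assume that $\osc_{TK_l}u\le\theta^l=3Tm_l$, which is true for $l=0$. The functions $v=u-\inf_{TK_l}u$ and $3Tm_l-v$ are nonnegative supersolutions in $TK_l$. One of them exceeds $Tm_l$ on at least half of $K_l$. By Theorem \ref{Main1}, it exceeds $m_l$ throughout $K_l$. Hence
\[
\osc_{TK_{l+1}}u\le\osc_{K_l}u\le(3T-1)m_l=\theta^{l+1}.
\]
Since $TK_l$ contains $Q_r$ with $r=\frac13(\theta T^{-q/p_1})^l$, the estimate follows. For the last assertion, apply it around each point of $B_{1/2}$, with $m=2\norm{u}_{L^\infty(B_1)}+1$ and $\rho$ small.
\end{proof}

\section{Harnack inequality and Liouville property}\label{sec6}

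Let $\Pi(t,r)=K(t,(r/t)^q)$ be the box of level $t$ whose half-length in the direction $x_n$ is $r$. Its half-lengths are $t(r/t)^{q/p_i}$. They are at most $r$ if $r\le t$, and at least $r$ if $r\ge t$. The second doubling property reads as follows.
\begin{equation}\label{D}\tag{D}
\text{There is $h\in(0,1)$ such that every $u\in\Sup$ with $u\ge1$ in $Q_1$ satisfies $u>h$ in $\overline{\Pi(h,2)}$.}
\end{equation}

We will use the following consequence of Theorem \ref{Main2}. For each $A\ge1$ there is $c=c(A)\in(0,1)$ such that every solution with $\E(At,(r/At)^q)\le\mu$ satisfies
\begin{align}\label{blob}
0\le u\le At\text{ in }x+\Pi(At,r),\quad u(x)\ge t\quad\Longrightarrow\quad u\ge t/2\text{ in }x+\Pi(t/2,cr).
\end{align}

\begin{lem}\label{DtoH}
If \eqref{D} holds, then the Harnack inequality holds, even with $\Lambda$ replaced by a slightly larger number.
\end{lem}

\begin{proof}
We argue by contradiction with Lemma \ref{stab}, as in Lemma \ref{doublem}. This gives $R_1,\mu_1>0$ such that $u\ge h$ in $\Pi(h,2)$ for every nonnegative supersolution $u\in C(Q_{R_1})$ with constants $\lambda,\Lambda+\mu_1$, with $b+\norm{f}_{L^n}\le\mu_1$, and with $u\ge1$ in $Q_1$. From now on we use these ellipticity constants.

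Let $u\ge0$ be a solution in $Q_R$ with $b+\norm{f}_{L^n}\le\mu$ and $\inf_{Q_1}u\le1$. Put $r_0=3/h$. For $t\ge2$ and $r\le r_0$, the sides of $\Pi(t,r)$ and the number $(r/t)^q$ are universally bounded. If $R$ is large and $\mu$ is small, scaling therefore gives, for $x\in Q_2$,
\begin{align}\label{iter}
u\ge t\text{ in }x+\Pi(t,r)\quad\Longrightarrow\quad u\ge ht\text{ in }x+\Pi(ht,\min\{2r,r_0\}).
\end{align}
Let $l=\lceil\log_2(r_0/r)\rceil$. If $h^lt\ge2$, we can iterate \eqref{iter} at least $l$ times, until the level lies in $[2,2/h)$. The last box contains $x+Q_3\supset Q_1$, which contradicts $\inf_{Q_1}u\le1$. Thus, with $\nu=\log_2(1/h)$ and for the same $x,t,r$,
\begin{align}\label{power}
u\ge t\text{ in }x+\Pi(t,r)\quad\Longrightarrow\quad t\le Cr^{-\nu}.
\end{align}

We finish with the argument of Krylov and Safonov \cite{KS80}. Let $x_0$ maximize $d(x)^\nu u(x)$ over $\overline{Q_2}$, where $d(x)=2-\max_i|x_i|$. Put $t=u(x_0)$ and $d_0=d(x_0)$. Since $\sup_{Q_1}u\le d_0^\nu t$, we may assume that $t\ge4$ and $d_0>0$. We have $u\le2^\nu t$ in $x_0+Q_{d_0/2}$, and this cube contains $x_0+\Pi(2^\nu t,d_0/2)$. By \eqref{blob}, $u\ge t/2$ in $x_0+\Pi(t/2,cd_0/2)$. Now \eqref{power} gives $d_0^\nu t\le C$.
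\end{proof}

\begin{lem}\label{LtoD}
If every nonnegative solution in $\R^n$ with $b=0$ and $f=0$ is constant, then \eqref{D} holds.
\end{lem}

\begin{proof}
Let $L(z)=\sum_i\ell_i^c(z_i)$ and $g=(1-L)^+$, with $c$ so large that $g$ is supported in $Q_1$. Define $a>0$ by $L(ae_n)=1$. Following Perron's method, we put
\[
w=\inf\{u\in\Sup:u\ge g\},\qquad\text{so that }g\le w\le1.
\]
It suffices to find $t\in(0,1]$ with $w\ge t$ in $\Pi(t,4)$, for then \eqref{D} holds with $h=t/2$.

\textbf{Step 1: $w$ belongs to $\Sup$ and is a solution in $\{x_n>a\}$.}
If $u$ competes in the infimum, so does $u(\cdot+e)+\operatorname{Lip}(g)|e|$ for every $e\in\R^n$. Hence $w$ is Lipschitz. For $\phi$ admissible at $x$ with index set $I\ne\emptyset$, write
\[
\phi^\pm=\phi\pm\Big(|z_I-x_I|^4+\sum_{j\notin I}\ell_j^\epsilon(z_j-x_j)\Big).
\]
Let $\phi$ touch $w$ from below at $x$, and choose competitors $u_l$ with $u_l(x)\to w(x)$. Then $u_l-\phi^-$ has local minimum points tending to $x$. Lemma \ref{cusp} at these points, followed by $\epsilon\to0$, gives $\M^-(\A[\phi](x))\le0$.

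Next, suppose that $\phi$ touches $w$ from above at a point $x$ with $x_n>a$, and that $\M^+(\A[\phi](x))<0$. Since $D\phi(x)\ne0$ and $w\ge0$, we have $w(x)>0$, while $g=0$ near $x$. For small $\epsilon$, the function $\phi^+$ is a supersolution near $x$. Replacing $w$ by $\min\{w,\phi^+-\tau\}$ near $x$, with $\tau>0$ small, produces a competitor which is smaller than $w$ at $x$. This is impossible.

\textbf{Step 2: $w$ is nonincreasing in each $|x_i|$, and $w(ae_n)>0$.}
By symmetry, $w$ is even in each variable. Let $w^s$ be its reflection across $\{x_i=s\}$, where $s>0$. Let $\tilde w=\min\{w,w^s\}$ in $\{x_i>s\}$ and $\tilde w=w$ elsewhere. Then $\tilde w$ is continuous and $g\le\tilde w\le w$. A function touching $\tilde w$ from below also touches $w$ or $w^s$, so $\tilde w\in\Sup$. Hence $\tilde w=w$, which proves the monotonicity.

If $w(ae_n)=0$, then for every $A>0$ the function $\frac12(1-L)+A(1-L)^2$ touches $w$ from below at $ae_n$. For large $A$ this contradicts Lemma \ref{cusp}.

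\textbf{Step 3: Decay along the axis.}
Let $t_l=2^{-l}w(ae_n)$. Let $s_l$ be the least $s\ge a$ with $w(se_n)=t_l$, and put $d_l=s_l-s_{l-1}>0$. If there is no such $s$, we set $d_l=\infty$ and stop. By Step 2, $w\le t_l$ in $\{x_n\ge s_l\}$.

Suppose that $\sup_ld_l<\infty$. Then there are $c_0>0$ and a sequence $l\to\infty$ such that $d_j\ge c_0d_l$ for all $j\le l$. Indeed, this is clear if $\inf_ld_l>0$, and otherwise we take the indices at which $d_l$ reaches a new minimum. Let $w_l$ be the rescaling of $w$ from the box $s_le_n+\Pi(t_l,d_l)$, as in Remark \ref{scaling}. It is a solution in $\{x_n>-c_0l\}$, and
\[
w_l(0)=1,\qquad w_l(-e_n)=2,\qquad0\le w_l\le2^j\text{ in }\{x_n\ge-c_0j\}\quad(j\le l).
\]
By Theorem \ref{Main2}, a subsequence converges locally uniformly in $\R^n$. By Lemma \ref{stab}, applied to $\pm w_l$, the limit is a solution. It is nonnegative and nonconstant, against the hypothesis.

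Therefore $\sup_ld_l=\infty$. Given $r>0$, choose $l$ with $d_l\ge r$, and let $x=(s_{l-1}+r)e_n$. Then $w(x)\ge t_l$, and $w\le2t_l$ in $x+\Pi(2t_l,r)\subset\{x_n>a\}$. By \eqref{blob}, $w\ge t_l/2$ in $x+\Pi(t_l/2,c(2)r)$. By Step 2, the same bound holds in $\Pi(t_l/2,c(2)r)$. It remains to take $r=4/c(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Assume the Harnack inequality, and let $u\ge0$ be an entire solution with $b=0$ and $f=0$. We apply \eqref{Harnack} to $u-\inf u$, let $\rho\to\infty$, and then let $m\to0$. This shows that $u$ is constant. The converse follows from Lemmas \ref{LtoD} and \ref{DtoH}.

For fixed exponents, the class of entire solutions depends only on $\kappa$ and increases with it. Hence the ratios for which the Harnack inequality holds form an initial interval of $[1,\infty)$, possibly empty. By Lemma \ref{DtoH}, this interval has no largest element.
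\end{proof}

\section{Explicit range and counterexamples}\label{sec7}

Throughout this section, $\beta_i=(q-1)/(p_i-1)$. Thus $\beta_i=1$ for $i>k$, while for $i\le k$ we have $\beta_i>1$ and
\begin{align}\label{beta}
\beta_ip_i=q+\beta_i-1,\qquad\gamma_i=\frac{\beta_i-1}{\beta_ip_i}.
\end{align}

\begin{proof}[Proof of Theorem \ref{Main4} (1)]
By Lemma \ref{DtoH}, it suffices to prove \eqref{D}. With $A=1+(\kappa-1)\bar\gamma$, condition \eqref{cond} reads $\kappa k\bar\gamma<A$. Fix $\theta\in(0,1)$ with $\theta A>\kappa k\bar\gamma$, let $\alpha=q/(q-\theta)$, and fix $\eta\in(0,1)$ with
\begin{align}\label{eta}
n\kappa(\alpha\eta)^{q-1}<A(\theta A-\kappa k\bar\gamma).
\end{align}
We define
\[
c_i=\gamma_i+(\kappa-1)\bar\gamma^2,\quad X_i=\ell_i^{c_i}(x_i)\quad(i\le k),\qquad
\sigma=\sum_{j>k}\ell_j(x_j),\qquad Y(\sigma)=\eta\big((1-\sigma)^+\big)^\alpha,
\]
and $\psi(x)=Y(\sigma)-\sum_{i\le k}X_i$. The set $\{\psi>0\}$ is bounded. For $\epsilon>0$, let $\Psi(s,\cdot)$ be the function whose rescaling with $m=e^{-s}$ and $\rho=e^{(q+\epsilon)s}$ is $\psi$. Explicitly,
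\[
\Psi(s,x)=e^{-s}\,Y\big(e^{-\frac{\epsilon s}{q-1}}\sigma\big)-\sum_{i\le k}e^{-\frac{(q+\epsilon-1)s}{p_i-1}}X_i.
\]

We claim that, for small $\epsilon$, there is no $u\in\Sup$ for which $u(x)-\Psi(s,x)$ has a finite local minimum in $(s,x)$ at a point where $\Psi>0$. Suppose that such minima exist along a sequence $\epsilon\to0$. The scalings form a group which preserves $\Sup$, so we may assume that they occur at points $(0,x_\epsilon)$.

\textbf{Step 1: The edge of the support is avoided.}
Where $\sigma<1$, the identities \eqref{ell} give, in the sense of Lemma \ref{cusp},
\[
\A[\psi]=(-\diag{c_i})\oplus\big(Y''\zeta\otimes\zeta-|Y'|^{q-1}\mathrm{Id}\big),\qquad
\zeta_j=|Y'|^{\frac{q-2}2}|\ell_j'(x_j)|^{\frac q2}\sgn x_j.
\]
Here $|Y'|\le\alpha\eta$, and $Y''|\zeta|^2=q\sigma|Y'|^{q-2}Y''$ is a positive multiple of $\sigma(1-\sigma)^{(\alpha-1)(q-1)-1}$. The last exponent is negative because $\theta<1$. So $\M^-(\A[\psi])>0$ when $\sigma$ is close to $1$. By Lemma \ref{cusp}, $\sigma(x_\epsilon)$ stays away from $1$. Along a subsequence, $x_\epsilon$ converges to a point $x$ at which $Y>0$.

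\textbf{Step 2: Variation of $s$.}
From $\partial_s\Psi(0,x_\epsilon)=0$ we obtain, at $x$,
\begin{align}\label{crit}
Y=\sum_{i\le k}\beta_iX_i.
\end{align}
If $k=0$, this is already a contradiction. If $k\ge1$, it implies
\[
H_\epsilon:=-\partial_s^2\Psi(0,x_\epsilon)\longrightarrow H:=\sum_{i\le k}\beta_i(\beta_i-1)X_i>0.
\]
Let $\vartheta=D\partial_s\Psi(0,x_\epsilon)/H_\epsilon$. Since $D_i\partial_s\Psi=-(\beta_i+O(\epsilon))D_i\psi$ at $(0,x_\epsilon)$, we have $\vartheta_i=0$ whenever $(x_\epsilon)_i=0$. Hence Lemma \ref{cusp} applies at $x_\epsilon$ to the test function $z\mapsto\Psi(\langle\vartheta,z-x_\epsilon\rangle,z)$. Its gradient there is $D\psi$, and its Hessian in the nonzero coordinates is $D^2\psi+H_\epsilon\,\vartheta\otimes\vartheta$. Letting $\epsilon\to0$, we find at $x$ that
\begin{align}\label{neg}
\M^-(\A[\psi]+\xi\otimes\xi)\le0,\qquad\xi_i=H^{-1/2}\beta_i|D_i\psi|^{p_i/2}\sgn x_i.
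\end{align}

\textbf{Step 3: The matrix inequality.}
Write $\xi=(\xi',\xi'')\in\R^k\times\R^{n-k}$. The numbers $\omega_i=\beta_i(\beta_i-1)X_i/H$, $i\le k$, are nonnegative and sum to one. By \eqref{ell} and \eqref{beta}, $\xi_i^2=\omega_ic_i/\gamma_i$. Put $\nu=H/(qY)$. Using \eqref{beta} and \eqref{crit}, we get
\[
y:=\sum_{i\le k}\frac{\xi_i^2}{c_i}=\sum_{i\le k}\frac{\omega_i}{\gamma_i}=\frac1H\sum_{i\le k}\beta_i(q+\beta_i-1)X_i=1+\frac1\nu,
\qquad|\xi'|^2=1+(\kappa-1)\bar\gamma^2y.
\]
Moreover, $\xi''=H^{-1/2}|Y'|\zeta$ and $YY''=\frac\theta q(Y')^2$, so $Y''\zeta\otimes\zeta=\theta\nu\,\xi''\otimes\xi''$. Thus the matrix in \eqref{neg} is at least $B-(\alpha\eta)^{q-1}\mathrm{Id}$, where
\[
B=\xi\otimes\xi+(-\diag{c_i})\oplus(\theta\nu\,\xi''\otimes\xi'').
\]
For real $a,t$ we have $(a+t)^2+\theta\nu t^2\ge\frac{\theta\nu}{1+\theta\nu}a^2\ge\frac\theta ya^2$. Therefore
\[
B\ge-(B_0\oplus0),\qquad B_0=\diag{c_i}-\frac\theta y\,\xi'\otimes\xi'.
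\]
By the Cauchy--Schwarz inequality, $B_0\ge0$, and so $\tr B^-\le\tr B_0$. Also $\tr B\ge|\xi'|^2-\sum c_i$ and $\sum c_i=k\bar\gamma A$. Using the Cauchy--Schwarz inequality once more, we obtain
\begin{align*}
\lambda^{-1}\M^-(B)=\tr B-(\kappa-1)\tr B^-
&\ge\theta\big(1+(\kappa-1)\bar\gamma^2y\big)\Big(1+\frac{\kappa-1}y\Big)-\kappa k\bar\gamma A\\
&\ge A(\theta A-\kappa k\bar\gamma).
\end{align*}
In view of \eqref{eta}, this contradicts \eqref{neg}. The claim is proved, and we fix such an $\epsilon$.

\textbf{Conclusion.}
Let $u\in\Sup$ and $u\ge1$ in $Q_1$. Rescaling with $m=1$ and a small universal $\rho$, we obtain $v\in\Sup$ with $v\ge\psi=\Psi(0,\cdot)$ in $\R^n$. For each $\tau>0$, the set $\{(s,x):s\ge0,\ \Psi\ge\tau\}$ is compact. If $v-\Psi$ were negative somewhere in $[0,\infty)\times\R^n$, it would thus attain its minimum at a point with $s>0$ and $\Psi>0$. The claim excludes this, so $v\ge\Psi(s,\cdot)$ for all $s\ge0$.

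Since $\psi(0)>0$, there is a universal $c\in(0,1)$ such that
\[
u\ge ct\quad\text{in }cK(t,t^{-q-\epsilon})\qquad\text{for all }t=e^{-s}\in(0,1].
\]
This box has half-lengths $ct^{1-(q+\epsilon)/p_i}$. For $h=ct/2$, those of $\Pi(h,2)$ are at most $Ct^{1-q/p_i}$. Taking $t$ small gives \eqref{D}.
\end{proof}

For $\lambda=\Lambda$ and $p_1\ge2$, examples of the two types below, with a logarithmic and a power term, appear in \cite[Theorem 1.2]{BK26}. The additional point here is the choice of weights in Case 1 for $\lambda<\Lambda$.

\begin{proof}[Proof of Theorem \ref{Main4} (2)]
With $c_i\ge0$, $Y$ and $h$ to be chosen, let $X_i=\ell_i^{c_i}(x_i)$ and
\[
U(x)=\max_{\tau\ge0}\Big\{\tau Y(x_n)-h(\tau)-\sum_{i\le k}\tau^{\beta_i}X_i\Big\}.
\]
In both cases below, the expression in braces is strictly concave in $\tau$, vanishes at $\tau=0$ and tends to $-\infty$. So the maximizer $\tau=\tau(x)$ is unique and continuous, and $0\le U\in C^1(\R^n)$. Moreover, $U(se_n)\ge Y(s)-h(1)\to\infty$ as $s\to\infty$.

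Where $\tau>0$, we have $D_iU=-\tau^{\beta_i}X_i'$ and $D_nU=\tau Y'$. Put $c_n=-|Y'|^{q-2}Y''$. Implicit differentiation and \eqref{ell} show that $\A[U]=\tau^{q-1}B$ in those variables for which $D_iU\ne0$. Here $B$ is indexed by $\{1,\dots,k,n\}$ and is given by
\begin{gather*}
B=\xi\otimes\xi-\diag{c_i},\qquad\xi_i^2=\frac{\beta_i^2p_ic_i\tau^{\beta_i}X_i}H\quad(i\le k),\qquad\xi_n^2=\frac{\tau|Y'|^q}H,\\
H=\tau^2h''(\tau)+\sum_{i\le k}\beta_i(\beta_i-1)\tau^{\beta_i}X_i.
\end{gather*}
We first arrange that
\begin{align}\label{both}
\M^-(B)\le0\le\M^+(B).
\end{align}

\textbf{Case 1: $\sum_{i\le k}\gamma_i\le1$.}
Decreasing $\Lambda$ only shrinks the class of solutions, so we may assume that $\sum_{i\le k}G(\gamma_i)=1$. Take
\[
c_i=G(\gamma_i)\quad(i\le k),\qquad Y(x_n)=\kappa^{1/q}x_n,\qquad h(\tau)=\tau\log\tau.
\]
Then $\tau>0$ everywhere and $c_n=0$. The numbers $\omega_i=\beta_i(\beta_i-1)\tau^{\beta_i}X_i/H$ and $\omega_n=\tau/H$ sum to one. Since $c_i/\gamma_i=\kappa-(\kappa-1)c_i$, we have $\xi_i^2=\omega_i(\kappa-(\kappa-1)c_i)$ for every index, including $n$. With $\bar c=\sum\omega_ic_i\le1$, this gives
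\[
|\xi|^2=\kappa-(\kappa-1)\bar c,\qquad\tr B=(\kappa-1)(1-\bar c)\ge0,
\]
and hence $\M^+(B)\ge0$. From $\sum\omega_ic_i^2\ge\bar c^2$ we get $\sum c_i\xi_i^2\le\bar c|\xi|^2$. Therefore
\[
\tr B^+\ge\frac{\langle B\xi,\xi\rangle}{|\xi|^2}\ge|\xi|^2-\bar c=\kappa(1-\bar c),
\]
and $\lambda^{-1}\M^-(B)=\kappa\tr B-(\kappa-1)\tr B^+\le0$.

\textbf{Case 2: $\sum_{i\le k}\gamma_i>1$.}
By \eqref{beta} and continuity, there is $\sigma>0$ such that the numbers
\[
c_i=\frac{(\beta_i-1-q\sigma)^+}{\beta_ip_i}\qquad(i\le k)
\]
sum to $1+\sigma$. Take $Y=\ell_n^\sigma$ and $h(\tau)=\tau^\beta$, where $\beta=1+q\sigma$. On $\{x_n=0\}$ we have $\tau=0$, $U=0$ and $DU=0$. Elsewhere $\tau>0$, $c_n=-\sigma$ and
\[
\tau|Y'|^q=q\sigma\tau Y=q\sigma\Big(\beta\tau^\beta+\sum_{i\le k}\beta_i\tau^{\beta_i}X_i\Big).
\]
Since $\beta_ip_ic_i+q\sigma=\beta_i-1$ whenever $X_i\ne0$, it follows that $|\xi|^2=1$. Thus $\tr B=0$, which implies \eqref{both}.

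\textbf{Conclusion.}
Let $\phi$ be admissible at $x$ with index set $I\ne\emptyset$, and let it touch $U$ at $x$. Then $\tau(x)>0$ and $I=\{i:D_iU(x)\ne0\}$. The function $U$ is $C^2$ in $z_I$, and $B$ is the direct sum of its $I\times I$ block $B_I$ and of $-\diag{c_j}_{j\le k,\,j\notin I}$.

If $\phi$ touches from above, then $\M^+(\A[\phi])\ge\tau^{q-1}\M^+(B_I)\ge0$. If it touches from below, then $c_j=0$ for all $j\le k$ outside $I$. Otherwise $U$ would have a strict maximum at $x$ in a variable $z_j$ on which $\phi$ does not depend. Hence $\M^-(\A[\phi])\le\tau^{q-1}\M^-(B)\le0$. So $U$ is a solution, and the Harnack inequality fails by Theorem \ref{Main3}.
\end{proof}

\begin{rmk}
If $p_1\ge2$, then $U$ is also a viscosity solution in the usual sense. One repeats the last argument after adding to $I$ the indices with $p_i=2$, in which $U$ is smooth. For $p_j>2$, no $C^2$ function touches $-\ell_j^c$ from below at $0$ when $c>0$. On $\{x_n=0\}$ in Case 2, only the variables with $p_i=2$ enter the operator, and $U$ is constant in them. Thus Theorem \ref{Main4} and Corollary \ref{maincor} hold for the usual notion as well.
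\end{rmk}

\begin{proof}[Proof of Corollary \ref{maincor}]
In (1) all $\gamma_i$ are equal, and in (2) the function $G$ is linear. In both cases $kG(\bar\gamma)=\sum_{i\le k}G(\gamma_i)$, so the two conditions of Theorem \ref{Main4} are complementary. Solving \eqref{cond} for $p_n$ gives the stated ranges.

For (3), note that $p_2=p_n$ means $k\le1$, in which case \eqref{cond} always holds. If $k\ge2$, then $\sum_{i\le k}G(\gamma_i)\to k>1$ as $\Lambda/\lambda\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD04} I. Birindelli and F. Demengel, \emph{Comparison principle and Liouville type results for singular fully nonlinear operators}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{13} (2004), 261--287.

\bibitem{BB20} P. Bousquet and L. Brasco, \emph{Lipschitz regularity for orthotropic functionals with nonstandard growth conditions}, Rev. Mat. Iberoam. \textbf{36} (2020), 1989--2032.

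\bibitem{BK25} S.-S. Byun and H. Kim, \emph{ABP estimate and Harnack inequality for a class of degenerate fully nonlinear pseudo-$p$-Laplacian equations}, arXiv:2509.24442.

\bibitem{BK26} S.-S. Byun and H. Kim, \emph{Harnack inequality for anisotropic fully nonlinear equations with nonstandard growth}, arXiv:2604.07783.

\bibitem{Ca97} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem{CC95} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol. 43, Providence, RI, 1995.

\bibitem{CMV23} S. Ciani, S. Mosconi, and V. Vespri, \emph{Parabolic Harnack estimates for anisotropic slow diffusion}, J. Anal. Math. \textbf{149} (2023), 611--642.

\bibitem{CIL92} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

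\bibitem{DGV16} E. DiBenedetto, U. Gianazza, and V. Vespri, \emph{Remarks on local boundedness and local H\"older continuity of local weak solutions to anisotropic $p$-Laplacian type equations}, J. Elliptic Parabol. Equ. \textbf{2} (2016), 157--169.

\bibitem{Fe69} H. Federer, \emph{Geometric measure theory}, Springer, New York, 1969.

\bibitem{GLWZ26} T. Guan, J. Liang, L. Wang, and C. Zhou, \emph{Gradient continuity and H\"older estimates for degenerate orthotropic equations}, arXiv:2612.37038.

\bibitem{KS80} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{LS09} V. Liskevich and I. I. Skrypnik, \emph{H\"older continuity of solutions to an anisotropic elliptic equation}, Nonlinear Anal. \textbf{71} (2009), 1699--1708.

\bibitem{Sa07} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

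\bibitem{Vi09} C. Villani, \emph{Optimal transport: old and new}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
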